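\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}{Example}[section]

\newcommand\inv{\operatorname{inv}}
\newcommand\des{\operatorname{des}}
\newcommand\sgn{\operatorname{sgn}}
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.}\hskip 4pt}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf On the Sign-imbalance of Inversions of Bounded Distance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The generalized Eulerian numbers of De Mari and Shayman count permutations of length $n$ by the number of inversions of distance at most $k$. Let $s_k(n)$ be their alternating sum. Adams, Elder, Lafreni\`ere, McNicholas, Striker and Welch showed that $s_3(n)=0$ for odd $n\geq 3$, which is an instance of the cyclic sieving phenomenon, and conjectured that the same holds for even $n$. We disprove this conjecture and find all its exceptions: for $n\geq 2$, the number $s_3(n)$ is nonzero if and only if $n$ is even, $n\geq 30$ and $n\neq 32$. For an arbitrary distance $k$, we show that $s_k(n)=0$ for $2\leq n<k(2k+1)$, whereas for all large $n$ we have $s_k(n)=0$ only when $kn-\binom{k+1}{2}$ is odd. The proofs combine sign-reversing involutions on colorings with a sign rule that comes from the Hodge--Riemann relations on Hessenberg varieties.
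\end{abstract}

\section{Introduction}

The subject of this paper is a conjecture of Adams, Elder, Lafreni\`ere, McNicholas, Striker and Welch \cite{Adams} on the parity of the number of short inversions of a permutation. This statistic was studied by De Mari and Shayman \cite{DS}, who showed that its distribution gives the Betti numbers of certain Hessenberg varieties. It is also a basic example in the theory of chromatic quasisymmetric functions of Shareshian and Wachs \cite{SW}.

Let $S_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. For $\pi\in S_n$ and $k\geq 1$, let $\inv_k(\pi)$ be the number of pairs $(i,j)$ such that $i<j\leq i+k$ and $\pi_i>\pi_j$. For example, $\pi=41532$ has $\inv_1(\pi)=3$, $\inv_2(\pi)=4$ and $\inv_3(\pi)=5$. The sign-imbalance of this statistic is
\[
s_k(n)=\sum_{\pi\in S_n}(-1)^{\inv_k(\pi)}.
\]
For $n\geq 2$, the reverse map and the complement map are involutions on $S_n$ without fixed points. Hence $\inv_k$ exhibits the cyclic sieving phenomenon of Reiner, Stanton and White \cite{RSW} under these maps exactly when $s_k(n)=0$.

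For $n\geq k$, the number of pairs $i<j\leq i+k$ in $[n]$ is
\[
d_k(n)=kn-\binom{k+1}{2}.
\]
The complement map sends $\inv_k$ to $d_k(n)-\inv_k$, so $s_k(n)=0$ whenever $d_k(n)$ is odd. For $k=1$ there are no other zeros, since it is classical that $|s_1(n)|$ is a tangent number for odd $n$. For $k=2$ the number $d_k(n)$ is always odd. The first case in which the zeros were not known is $k=3$, which is Statistic 494 in the FindStat database. Adams et al.\ \cite[Theorem 5.10]{Adams} treated the odd lengths.

\begin{thm}\label{th:odd}
If $n\geq 3$ is odd, then $s_3(n)=0$.
\end{thm}

On the basis of computer experiments, they conjectured that cyclic sieving holds for the even lengths too.

\begin{conj}\label{conj}
If $n$ is even, then $s_3(n)=0$.
\end{conj}

This is one of three instances of cyclic sieving conjectured in \cite{Adams}. The other two were proved by Deb \cite{Deb}. We show that Conjecture \ref{conj} is true up to $n=28$ and false at $n=30$, and we decide it for every $n$.

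\begin{thm}\label{th:three}
Let $n\geq 2$. Then $s_3(n)\neq 0$ if and only if $n$ is even, $n\geq 30$ and $n\neq 32$. In this case $s_3(n)$ has the sign $(-1)^{n/2-1}$.
\end{thm}

Our second result shows that the same behavior occurs for every distance. There is an initial run of zeros of length at least quadratic in $k$, but eventually the only zeros are those explained by the complement map.

\begin{thm}\label{th:general}
Let $k\geq 1$.
\begin{enumerate}
\item If $2\leq n<k(2k+1)$, then $s_k(n)=0$.
\item For all sufficiently large $n$, we have $s_k(n)\neq 0$ if and only if $d_k(n)$ is even. In this case $s_k(n)$ has the sign $(-1)^{d_k(n)/2}$.
\end{enumerate}
\end{thm}

We do not determine how large $n$ must be in the second part for general $k$. Both theorems are proved by passing from permutations to proper colorings of graphs, and no machine computation is used.

\section{Signed Colorings of Unit Interval Graphs}

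In this section, we express $s_k(n)$ as a coefficient of a symmetric function. Three involutions give conditions for this function to vanish, and they lead to the first part of Theorem \ref{th:general}. We then show that all its coefficients have the same sign, and we set up operators for computing it.

Let $a_1,a_2,\ldots,a_n$ be integers with $a_1=0$ and $0\leq a_{j+1}\leq a_j+1$. The unit interval graph with left degrees $a_1,\ldots,a_n$ is the graph on $[n]$ in which $j$ is joined to $j-1,j-2,\ldots,j-a_j$. Equivalently, a graph on $[n]$ is a unit interval graph if, whenever $i<j<l$ and $il$ is an edge, so are $ij$ and $jl$. This class is closed under taking induced subgraphs and under reversing the order of the vertices. The graph is connected if and only if $a_j\geq 1$ for all $j\geq 2$. We write $d(G)$ for the number of edges of $G$. The graph on $[n]$ with edges $ij$ for $i<j\leq i+k$ is denoted by $G_{n,k}$.

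For a proper coloring $\kappa$ of $G$ by positive integers, let $\des(\kappa)$ be the number of edges $ij$ with $i<j$ and $\kappa(i)>\kappa(j)$. Shareshian and Wachs \cite{SW} proved that for a unit interval graph $G$,
\[
X_G(x;q)=\sum_{\kappa}q^{\des(\kappa)}x_{\kappa(1)}x_{\kappa(2)}\cdots x_{\kappa(n)}
\]
is a symmetric function of $x=(x_1,x_2,\ldots)$. We write $X_G=X_G(x;-1)$, and we call the term of $\kappa$ in $X_G$ its weight. Thus $s_k(n)$ is the coefficient of $x_1x_2\cdots x_n$ in $X_{G_{n,k}}$. Reversing the vertices of $G$ multiplies $X_G$ by $(-1)^{d(G)}$.

Split the variables into $u=(u_1,\ldots,u_m)$, for the $m$ smallest colors, and $y=(y_1,y_2,\ldots)$. Sorting the colorings by the set $R$ of vertices with colors larger than $m$, we obtain
\begin{equation}\label{split}
X_G(u,y)=\sum_{R\subseteq [n]}(-1)^{c(R)}X_{G-R}(u)\,X_{G[R]}(y),
\end{equation}
where $c(R)$ is the number of edges $ij$ with $i<j$, $i\in R$ and $j\notin R$.

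Two consecutive vertices are called twins if they are adjacent and have the same neighbors apart from each other.

\begin{lem}\label{lem:inv}
Let $G$ be a unit interval graph.
\begin{enumerate}
\item If $d(G)$ is odd, then $X_G=0$.
\item If $G$ has twins, then $X_G=0$.
\item We have $X_G(t,-t,x_1,x_2,\ldots)=X_G(x_1,x_2,\ldots)$.
\end{enumerate}
\end{lem}

\pf For the first assertion, replace each color $c\in[m]$ by $m+1-c$. This sends $\des$ to $d(G)-\des$, so $X_G=(-1)^{d(G)}X_G$ by symmetry. For the second, exchange the colors of the twins. This changes $\des$ by one.

For the third, consider a coloring that uses the color $1$ or $2$. The vertices with these two colors induce a unit interval graph without triangles, which is a disjoint union of paths. Exchange the colors $1$ and $2$ on the first of these paths, and suppose that it has $l$ vertices. Modulo $2$, the statistic $\des$ changes by $l-1$ and the number of vertices of color $2$ changes by $l$. When the first two variables are $t$ and $-t$, this involution therefore reverses the sign of the weight. Only the colorings without $1$ and $2$ remain. \qed

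We refer to the identity in part 3 as the cancellation property. It can also be read off from the power sum expansion of Athanasiadis \cite{Ath}. Recall from \cite[Section III.8]{Mac} that the Schur $P$-functions $P_\lambda$, indexed by the partitions with distinct parts, form a basis of the algebra $\mathbb{Q}[p_1,p_3,p_5,\ldots]$ generated by the odd power sums. The lexicographically largest monomial of $P_\lambda$ is $x^\lambda$.

\begin{lem}\label{lem:P}
Let $f$ be a symmetric function of degree $n$ with the cancellation property, whose degree in $x_1$ is at most $\alpha$. Then $f$ is a linear combination of the functions $P_\lambda$ with $\lambda_1\leq\alpha$. This applies to $f=X_{G_{n,k}}$ with $\alpha=\lceil n/(k+1)\rceil$.
\end{lem}

\pf Adjoining $n$ pairs of variables $t_i,-t_i$ fixes $f$ and the odd power sums, and it adds algebraically independent quantities to $p_2,p_4,\ldots,p_{2n}$. So $f$ is a polynomial in the odd power sums. If $\lambda$ is the lexicographically largest partition such that $P_\lambda$ occurs in $f$, then $x^\lambda$ occurs in $f$, and hence $\lambda_1\leq\alpha$. Finally, a color class of $G_{n,k}$ has at most $\lceil n/(k+1)\rceil$ elements. \qed

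\noindent{\it Proof of the first part of Theorem \ref{th:general}.}
Let $\alpha=\lceil n/(k+1)\rceil$. By Lemma \ref{lem:P}, we have
\begin{equation}\label{vanish}
X_{G_{n,k}}=0\qquad\text{whenever}\qquad n>\binom{\alpha+1}{2}.
\end{equation}
This covers $\alpha=1$, since $n\geq 2$. As $k(2k+1)=(k+1)(2k-1)+1$, the other cases have $2\leq\alpha<2k$. Then
\[
n\geq (k+1)(\alpha-1)+1>\frac{(\alpha+2)(\alpha-1)}{2}+1=\binom{\alpha+1}{2},
\]
and \eqref{vanish} applies again. \qed

To prove that a sign-imbalance is nonzero, we need to rule out further cancellation. The next proposition does this. It is an inequality of the type conjectured by Charney and Davis \cite{CD} for flag spheres. The idea of reading such an inequality as a statement about a signature is due to Leung and Reiner \cite{LR}, and the operator $D$ below is the usual Dirac square root of a sum of squares.

\begin{prop}\label{prop:sign}
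Let $G$ be a connected unit interval graph on $[n]$ with $d(G)=2h$. Then $(-1)^hX_G$ is a nonnegative combination of Schur functions. In particular, all its monomial coefficients are nonnegative, and the coefficient of $x_1x_2\cdots x_n$ is positive unless $X_G=0$.
\end{prop}

\pf Fix a diagonal complex $n\times n$ matrix $\Lambda$ with distinct eigenvalues, and let $i^*$ be the largest vertex equal or adjacent to $i$. Let $Y$ be the Hessenberg variety of complete flags $V_1\subset\cdots\subset V_n=\mathbb{C}^n$ such that $\Lambda V_i\subseteq V_{i^*}$ for all $i$. We use the following known facts.
\begin{itemize}
\item The variety $Y$ is smooth, projective and connected, it has dimension $2h$, and it is paved by affine cells \cite{DPS}. Hence $H^{2i}(Y;\mathbb{R})$ consists of classes of type $(i,i)$.
\item The dot action of $S_n$ on $H^*(Y;\mathbb{R})$ is an action by graded ring automorphisms, and it fixes the classes restricted from the flag variety \cite{Tym}.
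\item The coefficient of $q^is_\lambda$ in $X_G(x;q)$ is the multiplicity in $H^{2i}(Y;\mathbb{R})$ of the irreducible representation indexed by the conjugate partition $\lambda'$ \cite{BC,GP}.
\end{itemize}

Let $\theta_j=c_1(V_j/V_{j-1})$. Since $\prod_j(1+\theta_j)=1$, we have $\sum_j\theta_j^2=0$. Choose a K\"ahler class $L=\sum_jb_j\theta_j$ restricted from the flag variety, scaled so that $\sum_jb_j^2=1$. Extending $(b_1,\ldots,b_n)$ to an orthonormal basis of $\mathbb{R}^n$, we obtain invariant classes $\eta_1,\ldots,\eta_{n-1}\in H^2(Y;\mathbb{R})$ with
\begin{equation}\label{squares}
\eta_1^2+\cdots+\eta_{n-1}^2=-L^2.
\end{equation}

Fix $\lambda$, and let $M^i$ be the isotypic component of type $\lambda'$ in $H^{2i}(Y;\mathbb{R})$. Multiplication by $L$ or by $\eta_j$ maps $M^i$ to $M^{i+1}$. For $0\leq j\leq h$, let $K_j$ be the kernel of $L^{2j+1}$ on $M^{h-j}$. We apply the hard Lefschetz theorem and the Hodge--Riemann relations \cite[Chapter 6]{Voisin}. They show that $M^h=\bigoplus_jL^jK_j$, that this sum is orthogonal for the form $Q(\xi,\xi')=(-1)^h\int_Y\xi\xi'$, and that $Q$ is definite of sign $(-1)^j$ on $L^jK_j\cong K_j$. The Lefschetz decomposition also gives
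\begin{equation}\label{index}
(-1)^h\sum_i(-1)^i\dim M^i=\sum_{j\text{ even}}\dim K_j-\sum_{j\text{ odd}}\dim K_j.
\end{equation}
We must show that this number is nonnegative.

Choose symmetric operators $\gamma_1,\ldots,\gamma_{n-1}$ on a Euclidean space $S\neq 0$ such that $\gamma_i^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for $i\neq j$. For instance, on $S=(\mathbb{R}^2)^{\otimes(n-1)}$ let $\gamma_j$ act by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ on the first $j-1$ factors and by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on the $j$th factor. Extend $Q$ to $M^h\otimes S$ by means of the inner product of $S$, and set
\[
D=\sum_j\eta_j\otimes\gamma_j:\ M^{h-1}\otimes S\longrightarrow M^h\otimes S.
\]
The mixed terms in $Q(D\xi,D\xi)$ cancel in pairs, so \eqref{squares} yields
\[
Q(D\xi,D\xi)=-Q(L\xi,L\xi).
\]
The right side is positive for every nonzero $\xi$ in $\bigoplus_{j\text{ odd}}L^{j-1}K_j\otimes S$. Thus $D$ embeds this space into $M^h\otimes S$ as a positive definite subspace. Such a subspace has dimension at most $\dim S\cdot\sum_{j\text{ even}}\dim K_j$. Hence \eqref{index} is nonnegative.

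The last statement holds because each Schur function of degree $n$ has nonnegative coefficients and contains $x_1x_2\cdots x_n$. \qed

We now turn to the computation of $X_G(u)$ for $u=(u_1,\ldots,u_m)$, where $m\geq 3$ and all left degrees of $G$ are at most $m-1$. Put $U=u_1u_2\cdots u_m$ and $\sigma_{ab}=\sgn(a-b)$.

Consider an initial segment of $G$ whose last $m-1$ vertices form a clique. The state of a coloring of this segment is the permutation $c=c_1c_2\cdots c_m$ of $[m]$ in which $c_2,\ldots,c_m$ are the colors of the last $m-1$ vertices. The state vector of the segment is the formal sum of the states of its colorings, each multiplied by its weight. Later vertices can meet the segment only in its last $m-1$ vertices. Therefore $X_G(u)$ is obtained from the state vector by a linear map that depends only on the remaining left degrees.

Define linear operators, written on the right, by
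\begin{align*}
cA&=(-1)^{m-c_1}u_{c_1}\cdot c_2\cdots c_mc_1,\\
cE_i&=\sigma_{c_ic_{i+1}}\,(c-c_1\cdots c_{i+1}c_i\cdots c_m)\qquad(1\leq i<m),
\end{align*}
and let $B=E_1A$. A new vertex of left degree $m-1$ must take the color $c_1$, and it creates $m-c_1$ descents. So it acts on the state vector as $A$. A new vertex of left degree $m-2$ takes one of the colors $c_1,c_2$ and is not compared with the other. So it acts as $B$. We have
\begin{equation}\label{period}
AE_i=E_{i+1}A\quad(1\leq i\leq m-2),\qquad A^m=(-1)^{\binom m2}U.
\end{equation}
In particular, erasing $m$ consecutive left degrees equal to $m-1$ divides $X_G(u)$ by $(-1)^{\binom m2}U$.

For a word $w$ in $A$ and $B$, let $H_m(w)$ be the graph whose left degrees are $0,1,\ldots,m-2$, followed by $m-1$ for each $A$ and $m-2$ for each $B$, in the order of $w$.

\begin{example}\label{ex}
Deleting the vertices $4,8,13,19$ from $G_{22,3}$ gives the left degrees
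\[
0,1,2,\ 2,2,2,\ 2,2,2,3,\ 2,2,2,3,3,\ 2,2,2.
\]
This is the graph $H_4(B^6AB^3A^2B^3)$.
\end{example}

\begin{lem}\label{lem:short}
We have $B^2A^{m-2}B^2=\pm UB^2$.
\end{lem}

\pf By \eqref{period}, we have $B^2=E_1E_2A^2$, and it suffices to show that $(E_1E_2)^2=-E_1E_2$. This is a standard relation of the Hecke algebra at $q=-1$, and we check it directly. Only the relative order of the first three entries matters. Let $\beta_1=132-123$, $\beta_2=231-213$ and $\beta_3=321-312$. The image of $E_1$ is spanned by $213-123$, $312-132$ and $321-231$, which $E_2$ sends to $\beta_2-\beta_1$, $\beta_3-\beta_1$ and $\beta_3-\beta_2$. Moreover,
\[
\beta_1E_1E_2=\beta_3-\beta_2,\quad \beta_2E_1E_2=\beta_1-2\beta_2+\beta_3,\quad \beta_3E_1E_2=\beta_1-\beta_2.
\]
So $E_1E_2$ acts as $-1$ on all the differences $\beta_i-\beta_j$. \qed

\section{A Proof of Theorem \ref{th:three}}

In this section, we take $m=4$ and write $G_n=G_{n,3}$. We show that certain coefficients of $X_{G_n}$ are polynomials of small degree in $\lceil n/4\rceil$. The zeros supplied by \eqref{vanish} force further zeros, and this continues until all the roots of the polynomials are used up.

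Let $\Delta=\prod_{1\leq i<j\leq 4}(u_i+u_j)$.

\begin{lem}\label{lem:delta}
Let $H$ be a unit interval graph that contains a triangle and has no independent set with more than $\alpha$ elements. If $H$ has more than $4\alpha-6$ vertices, then $X_H(u)=0$. If $H$ has exactly $4\alpha-6$ vertices, then $X_H(u)=CU^{\alpha-3}\Delta$, where $C$ is the coefficient of $u_1^\alpha u_2^{\alpha-1}u_3^{\alpha-2}u_4^{\alpha-3}$ in $X_H(u)$.
\end{lem}

\pf The graph $H$ has no proper coloring with two colors. By symmetry and the cancellation property, $X_H(u)$ vanishes when $u_i=-u_j$, so it is divisible by $\Delta$. Now $\Delta$ has total degree $6$ and degree $3$ in each variable. Hence the quotient has degree at most $\alpha-3$ in each variable. Comparing total degrees gives both assertions. \qed

Thus $C$ can be tested at a single point. We use
\[
u^*=(3,3,3,-1),
\]
at which $U\neq 0$, $\Delta\neq 0$ and $\sum_i1/u_i=0$. Let $\psi$ be the state vector of a triangle.

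\begin{lem}\label{lem:point}
At $u=u^*$, we have $\psi B^3=-\psi BA^2$ and $\psi B^5=\pm U\psi B$.
\end{lem}

\pf Regard $t_i=(-1)^{c_i}/u_{c_i}$ and $\tau_{ij}=\sigma_{c_ic_j}$ as functions of $c\in S_4$. For a function $\varphi$ on $S_4$, write $[\varphi]=\sum_c\sgn(c)\varphi(c)\,c$. Then $\psi=-U[t_1]$ and $[\varphi]E_i=[\partial_i\varphi]$, where $\partial_i\varphi=\tau_{i,i+1}(\varphi-\varphi')$ and $\varphi'$ is obtained from $\varphi$ by exchanging the indices $i$ and $i+1$. Using the identity $\tau_{jl}(\tau_{ij}-\tau_{il})=\tau_{ij}\tau_{il}-1$, we find
\begin{align*}
\partial_1t_1&=\tau_{12}(t_1-t_2),\\
\partial_2\partial_1t_1&=(\tau_{12}\tau_{13}-1)t_1-\tau_{12}\tau_{23}t_2+\tau_{13}\tau_{23}t_3,\\
\partial_3\partial_2\partial_1t_1&=\sum_{i=1}^4t_i\prod_{j\neq i}\tau_{ij}-\tau_{12}(t_1-t_2).
\end{align*}
Since $\prod_{j\neq i}\tau_{ij}=(-1)^{c_i}$, the sum in the last line is $\sum_i1/u_i=0$. So $\psi E_1E_2E_3=-\psi E_1$. As $B^3=E_1E_2E_3A^3$ by \eqref{period}, the first relation follows.

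Next, the coefficients of $\psi A^{-1}=U[t_1t_2]$ change sign when $c_1$ and $c_2$ are exchanged. Hence this vector lies in the image of $E_1$, that is, $\psi=\psi'B$ for some $\psi'$. The first relation and Lemma \ref{lem:short} now give
\[
\psi B^5=-\psi'B^2A^2B^2=\pm U\psi'B^2=\pm U\psi B,
\]
as required. \qed

A set $R\subseteq[n]$ with $r$ elements divides the other vertices into $r+1$ intervals, possibly empty, which we call its gaps. A gap is long if it has at least three vertices. Two successive elements of $R$ lie in different components of $G_n[R]$ exactly when the gap between them is long. We say that $R$ is separated of type $\mu$ if its first and last gaps are long and the components of $G_n[R]$ are paths whose numbers of vertices are the parts of the partition $\mu$.

\begin{lem}\label{lem:sep}
The following statements hold.
\begin{enumerate}
\item The graph $G_{22}$ has a separated set $R$ of type $(1,1,1,1)$ with $X_{G_{22}-R}(u)\neq 0$.
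\item The graph $G_{28}$ has a separated set $R$ of type $(3,1,1,1)$ with $X_{G_{28}-R}(u)\neq 0$.
\item If $4\mid n$ and $R$ is separated of type $(3,3)$, then $X_{G_n-R}(u)=0$.
\end{enumerate}
\end{lem}

\pf For part 1 take $R=\{4,8,13,19\}$, as in Example \ref{ex}, and for part 2 take $R=\{4,7,10,14,19,25\}$. The remaining graphs are
\[
H_4(B^6AB^3A^2B^3)\qquad\text{and}\qquad H_4(B^{10}AB^3A^2B^3).
\]
By Lemmas \ref{lem:short} and \ref{lem:point}, in both cases the value at $u^*$ is a nonzero multiple of $X_H(u^*)$, where $H=H_4(B^2AB^4)$. This is the graph $G_{10,2}$ with the additional edge $\{3,6\}$. By Lemma \ref{lem:delta} with $\alpha=4$, it suffices to show that $u_1^4u_2^3u_3^2u_4$ occurs in $X_H(u)$.

The vertices of color $1$ must be $1,4,7,10$. Those of color $2$ then form one of the sets $\{2,5,8\}$, $\{2,6,9\}$ and $\{2,5,9\}$. The first two sets leave an edge and an isolated vertex, and the two ways to finish the coloring cancel. The last set leaves the path $3,6,8$, which can be colored in only one way. So the coefficient is $\pm 1$.

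For part 3, we claim that the first component of $R$ can be simplified in the following sense. The value $X_{G_n-R}(u^*)$ is a multiple, possibly zero, of $X_{G_{n'}-R'}(u^*)$, where $R'$ is a separated set in which this component has been replaced by at most one vertex. The other component and the last gap stay the same, and their form plays no role in the argument.

By \eqref{period}, we may assume that the first gap has $3+j$ vertices, where $0\leq j\leq 3$. If $j>0$, then $j$ and $j+1$ are twins in $G_n-R$, and the value is zero. So let $j=0$. Let $g$ and $g'$ be the sizes of the two gaps inside the first component. Since this component is a path, we have $g,g'\leq 2$ and $g+g'\geq 2$. Number the vertices of $G_n-R$ consecutively. There are four cases.

\begin{itemize}
\item The case $g\leq 1$.

The left degrees begin with $0,1,2,1$ if $g=0$, and with $0,1,2,2,1$ if $g=1$. The vertices $g+1$ and $g+2$ are twins, so the value is zero.

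\item The case $(g,g')=(2,1)$.

The left degrees begin with $0,1,2,2,2,2,1$. By Lemma \ref{lem:point}, we may replace these by $0,1,2,2,3,3,1$ at the cost of a sign. Then $4$ and $5$ are twins, so the value is zero.

\item The case $(g,g')=(2,2)$.

The graph begins with $H_4(B^7)$. Since $\psi B^7=\pm U\psi B^3$, the component can be replaced by a single vertex.

\item The case $(g,g')=(2,0)$.

The left degrees begin with $0,1,2,2,2,1,1,2$. Let $\{a,b,i,l\}=[4]$, and let $F(i,l)$ be the total weight of the colorings of the first five vertices that end with $i,l$. The coefficient of the state $abil$ in $\psi B^2E_1$ is $\sigma_{ab}F(i,l)$. By Lemma \ref{lem:point}, we have $\psi B^2E_1=-\psi BA$. In a coloring of $H_4(BA)$ with this state, the last four vertices have the colors $a,b,i,l$, and the first has the color $i$ or $l$. Hence
\begin{align*}
F(i,l)&=-\sigma_{ab}\,U\sigma_{ba}\sigma_{ia}\sigma_{ib}\sigma_{la}\sigma_{lb}\sigma_{li}\,(\sigma_{ai}\sigma_{bi}u_i+\sigma_{al}\sigma_{bl}u_l)\\
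&=U\bigl((-1)^lu_i-(-1)^iu_l\bigr).
\end{align*}
It follows that $\sum_{i\neq l}F(i,l)=(-1)^lU(u_1+u_2+u_3+u_4)$. The triangle on $6,7,8$ is attached to the first five vertices by the single edge $\{5,6\}$. For every color $z$ of the vertex $6$, we have $\sum_{l\neq z}\sigma_{zl}(-1)^l=-1$. Thus the state vector of the first eight vertices is $-U(u_1+u_2+u_3+u_4)\psi$, and the component can be removed.
\end{itemize}

This proves the claim. Now reverse the graph and apply the claim to the other component. We conclude that $X_{G_n-R}(u^*)$ is a multiple of $X_H(u^*)$, where $H$ is obtained from some $G_{n''}$ by deleting a separated set of at most two vertices. The graph $H$ contains a triangle and has at least $4\lceil n''/4\rceil-5$ vertices, so $X_H(u)=0$ by Lemma \ref{lem:delta}. Hence $X_{G_n-R}(u^*)=0$. Lemma \ref{lem:delta} with $\alpha=n/4$ then gives $X_{G_n-R}(u)=0$. \qed

We can now define the coefficients mentioned at the beginning of this section. For even $n\geq 10$, write
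\[
n=4\alpha-6+r,\qquad \alpha=\lceil n/4\rceil,\qquad r\in\{4,6\}.
\]
Let $W_n(y)$ be the coefficient of $u_1^\alpha u_2^{\alpha-1}u_3^{\alpha-2}u_4^{\alpha-3}$ in $X_{G_n}(u,y)$. It is a symmetric function of degree $r$ with the cancellation property. For a partition $\mu$ of $r$ into odd parts, let $w_\mu(\alpha)$ be the coefficient of $p_\mu$ in $W_n$, and let $\ell(\mu)$ be the number of parts of $\mu$.

\begin{lem}\label{lem:poly}
For $\alpha\geq r/2+2$, the function $w_\mu(\alpha)$ is a polynomial of degree at most $\ell(\mu)$. Moreover, $w_{1111}$ and $w_{3111}$ have degree exactly $4$, and $w_{33}$ has degree at most $1$.
\end{lem}

\pf By \eqref{split}, $w_\mu(\alpha)$ is the sum over all $r$-element sets $R\subseteq[n]$ of the terms
\begin{equation}\label{term}
(-1)^{c(R)}\cdot[u_2^{-1}u_3^{-2}u_4^{-3}]\,U^{-\alpha}X_{G_n-R}(u)\cdot[p_\mu]\,X_{G_n[R]},
\end{equation}
where the brackets denote coefficients. Enlarging a long gap by four vertices increases $\alpha$ by one, multiplies $X_{G_n-R}(u)$ by $U$, and changes neither $c(R)$ nor $G_n[R]$. So it preserves \eqref{term}. We group the pairs $(n,R)$ into classes accordingly. There are finitely many classes, each with a smallest member $(n_0,R_0)$ in which all gaps have at most six vertices.

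Suppose that $R_0$ has $s$ long gaps, and let $n=n_0+4t$. For all integers $t>-s$, the number of members of the class in $G_n$ is
\begin{equation}\label{count}
\frac{(t+1)(t+2)\cdots(t+s-1)}{(s-1)!},
\end{equation}
which is to be read as $0$ when $s=0$. The condition $t>-s$ means that $n>n_0-4s$. We have
\[
n_0-4s\leq r+2(r+1)=3r+2,
\]
with equality only if every gap of $R_0$ has size $2$ or $6$. In that case \eqref{term} vanishes by Lemma \ref{lem:inv}. Indeed, the two middle vertices of a gap of size $6$ are twins in $G_{n_0}-R_0$, and if all gaps have size $2$, then $G_{n_0}[R_0]$ is a path with an odd number of edges. Thus \eqref{count} is valid for all the contributing classes as soon as $n\geq 3r+2$, that is, $\alpha\geq r/2+2$.

The function $X_{G_n[R]}$ is a product over the components of $G_n[R]$. So \eqref{term} is zero unless there are at most $\ell(\mu)$ components, and then $s\leq\ell(\mu)+1$. This proves the first assertion.

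Now let all parts of $\mu$ be $1$ or $3$. A class contributes to the coefficient of $\alpha^{\ell(\mu)}$ only if its first and last gaps are long and the sizes of its components are the parts of $\mu$. The function $X$ is $p_1$ for a single vertex, $(p_3-p_1^3)/3$ for a path on three vertices, and $0$ for a triangle. Hence only the separated sets of type $\mu$ contribute, and for them the last factor of \eqref{term} is positive. For such a set, $G_n[R]$ has $r-\ell(\mu)$ edges, the graph $G_n-R$ is connected, and
\[
c(R)=2r+\ell(\mu),\qquad d(G_n-R)=3n-6-5r-\ell(\mu).
\]
These numbers do not depend on $R$. Take $n$ so large that every class of separated sets of type $\mu$ has a member in $G_n$. Proposition \ref{prop:sign} shows that the nonzero terms of these classes have a common sign. By Lemma \ref{lem:delta}, the term of a class is nonzero exactly when $X_{G_n-R}(u)\neq 0$. Therefore $w_\mu$ has degree $\ell(\mu)$ if and only if this happens for some class, and the remaining assertions follow from Lemma \ref{lem:sep}. \qed

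We shall use the expansions
\begin{equation}\label{exp}
P_{31}=\frac{p_1^4-p_3p_1}{3},\qquad P_{42}=\frac{(p_1^3-p_3)^2}{9},\qquad
P_{321}=\frac{p_1^6}{45}-\frac{p_3p_1^3}{9}-\frac{p_3^2}{9}+\frac{p_5p_1}{5}.
\end{equation}

\noindent{\it Proof of Theorem \ref{th:three}.}
By Theorem \ref{th:odd}, we may assume that $n$ is even. By Proposition \ref{prop:sign}, it suffices to decide when $X_{G_n}=0$, and the sign of a nonzero $s_3(n)$ is $(-1)^{(3n-6)/2}=(-1)^{n/2-1}$. From \eqref{vanish} we get $X_{G_n}=0$ for all even $n\leq 24$.

Suppose that $n\in\{26,28,32\}$ and $X_{G_n}\neq 0$. By Lemma \ref{lem:P}, the lexicographically largest monomial of $X_{G_n}$ is $x^\lambda$, where $\lambda$ has distinct parts not exceeding $\alpha$. The elements of $[\alpha]$ that are not parts of $\lambda$ have the sum $2$, $0$ and $4$, respectively. So $\lambda$ begins with $\alpha,\alpha-1,\alpha-2,\alpha-3$. It follows that $W_n\neq 0$ and that $W_n$ has degree at most $\alpha-4$ in $y_1$. Applying Lemma \ref{lem:P} to $W_n$, we see that
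\begin{equation}\label{shape}
W_{26}\in\mathbb{Q}P_{31},\qquad W_{28}\in\mathbb{Q}P_{321},\qquad W_{32}\in\mathbb{Q}P_{42}+\mathbb{Q}P_{321}.
\end{equation}
Of course \eqref{shape} also holds when $X_{G_n}=0$. We have shown as well that for these three values of $n$, the equation $W_n=0$ implies $X_{G_n}=0$. We now treat the two residues separately.

\begin{itemize}
\item The case $r=4$, that is, $n=4\alpha-2$.

Lemma \ref{lem:poly} applies for $\alpha\geq 4$, and $W_n=0$ for $\alpha=4,5,6$. The polynomial $w_{31}$ has degree at most $2$, so it is zero. By \eqref{exp} and \eqref{shape}, we get $W_{26}=0$, and hence $X_{G_{26}}=0$. The polynomial $w_{1111}$ has degree exactly $4$ and vanishes at $4,5,6,7$. It has no other root. Therefore $X_{G_n}\neq 0$ for $n=30,34,38,\ldots$.

\item The case $r=6$, that is, $n=4\alpha$.

Lemma \ref{lem:poly} applies for $\alpha\geq 5$, and $W_n=0$ for $\alpha=5,6$. The polynomial $w_{33}$ has degree at most $1$, so it is zero. By \eqref{exp} and \eqref{shape}, we get $W_{28}=0$. Then $w_{51}$ vanishes at $5,6,7$, so it is zero too. Thus $W_{32}$ contains neither $p_5p_1$ nor $p_3^2$, and \eqref{exp} and \eqref{shape} give $W_{32}=0$. Hence $X_{G_{28}}=X_{G_{32}}=0$. The polynomial $w_{3111}$ has degree exactly $4$ and vanishes at $5,6,7,8$. It has no other root. Therefore $X_{G_n}\neq 0$ for $n=36,40,44,\ldots$.
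\end{itemize}

The two cases together prove the theorem. \qed

\section{The Sign-imbalance for an Arbitrary Distance}

In this section, we prove the second part of Theorem \ref{th:general} by induction on $k$. The main step shows that one suitable induced subgraph with nonzero $X$ is enough to give a whole residue class of large $n$. Lemma \ref{lem:short} then relates such subgraphs to smaller distances.

For $L\geq 1$, let $G^+_{L,k}$ be the graph with left degrees
\[
0,1,\ldots,k-1,\ \underbrace{k,\ldots,k}_{L},\ k+1,\ \underbrace{k,\ldots,k}_{2k}.
\]
It is obtained from $G_{L+3k+1,k}$ by adding one edge.

\begin{lem}\label{lem:lift}
Let $k\geq 2$ and $m=k+1$. Let $w$ be a word formed from $a$ letters $A$ and $r$ blocks $B^k$.
\begin{enumerate}
\item If $X_{H_m(w)}(u_1,\ldots,u_m)\neq 0$, then $X_{G_{n,k}}(u_1,\ldots,u_{m+1})\neq 0$ for all large $n\equiv k+a\pmod m$.
\item If $X_{H_m(wB^{k-1})}(u_1,\ldots,u_m)\neq 0$, then $X_{G^+_{L,k}}(u_1,\ldots,u_{m+1})\neq 0$ for all large $L\equiv a\pmod m$.
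\end{enumerate}
\end{lem}

\pf We prove both parts together, letting $N$ tend to infinity. In part 1, let $G=G_{n,k}$ with $n=k+a+m(r+N)$, and put $r'=r$. In part 2, let $G=G^+_{L,k}$ with $L=a+m(r+N+1)$, and put $r'=r+1$. In this case, let $z$ be the vertex of left degree $k+1$, and let $K=\{z-k-1,\ldots,z\}$, which is a clique with $m+1$ vertices. Call a vertex regular if it has exactly $k$ neighbors on each side. The vertices that are not regular are the first $k$, the last $k$, and in part 2 the two ends of $K$, which have degree $2k+1$.

Insert $N$ copies of $A^m$ into $w$, each one either just before a block $B^k$ or at the end. This can be done in $\binom{N+r}{r}$ ways. Let $w'$ be a resulting word. Deleting the first of $m$ consecutive vertices of left degree $k$ replaces $A^m$ by $B^k$. In part 2, deleting $z-1$ lowers the left degrees of $z,z+1,\ldots,z+k-1$ by one. So there is an independent set $R$ of $r'$ regular vertices such that $G-R$ is $H_m(w')$ in part 1, and $H_m(w'A^mB^{k-1}A^m)$ in part 2. Different insertions give different sets. By \eqref{period}, all these sets satisfy $X_{G-R}(u)=\pm U^Nf(u)$ for one nonzero polynomial $f$ that does not depend on $N$.

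Fix a monomial $u^\nu$ of $f$. By \eqref{split}, the coefficient of $u^\nu U^Nu_{m+1}^{r'}$ in $X_G$ is
\begin{equation}\label{sum}
\sum_R(-1)^{c(R)}\,[u^\nu U^N]\,X_{G-R}(u),
\end{equation}
where $R$ ranges over the independent sets of size $r'$. In part 2 we may assume that $R$ contains exactly one vertex of $K$, since otherwise $G-R$ has no coloring with $m$ colors. The left degrees of $G-R$ are then at most $k$, and all but a bounded number of them equal $k$. By \eqref{period}, the terms of \eqref{sum} are bounded independently of $N$. We divide them into three groups.

\begin{itemize}
\item All vertices of $R$ are regular.

Then $c(R)=kr'$ and $d(G-R)=d(G)-2kr'$. This number of edges is even, because some of these sets have $X_{G-R}\neq 0$. The graph $G-R$ is connected, since the first $k$ vertices are kept and each later vertex loses at most one left neighbor. By Proposition \ref{prop:sign}, the nonzero terms of this group have a common sign. At least $\binom{N+r}{r}$ of them are nonzero integers.

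\item The set $R$ contains one of the first $k$ or the last $k$ vertices.

There are $O(N^{r-1})$ such sets, and none if $r=0$.

\item The set $R$ contains an end of $K$, and its other vertices are regular.

Then $d(G-R)=d(G)-2kr'-1$ is odd, so the term is zero.
\end{itemize}

For large $N$ the first group outweighs the second, and \eqref{sum} is nonzero. \qed

\noindent{\it Proof of the second part of Theorem \ref{th:general}.}
The number $d_k(n)$ is even for all $n$ if $k\equiv 0\pmod 4$, for odd $n$ if $k\equiv 1$, for no $n$ if $k\equiv 2$, and for even $n$ if $k\equiv 3$. By Lemma \ref{lem:inv} and Proposition \ref{prop:sign}, it suffices to prove that
\begin{equation}\label{claim}
X_{G_{n,k}}(u_1,\ldots,u_{k+2})\neq 0\quad\text{for all large $n$ such that $d_k(n)$ is even.}
\end{equation}
We use induction on $k$. For $k=1$ and odd $n$, the path $G_{n,1}$ has exactly one coloring with the monomial $u_1^{(n+1)/2}u_2^{(n-1)/2}$, so \eqref{claim} holds. For $k\equiv 2\pmod 4$ there is nothing to prove.

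Let $k\geq 3$ and $m=k+1$. For $t\geq 0$ and $j\geq 1$, put $w_{t,j}=(B^kA^{k-1})^tB^{kj}$. This word has $(k-1)t\equiv-2t\pmod m$ letters $A$. Applying Lemma \ref{lem:short} $t$ times, we obtain the operator identity
\begin{equation}\label{reduce}
w_{t,j}=\pm U^tB^{(k-2)t+kj}.
\end{equation}
There are two cases.

\begin{itemize}
\item The case $k\equiv 0$ or $1\pmod 4$.

We have $H_m(B^{(k-2)t+kj})=G_{n',k-1}$, where $n'=k+(k-2)t+kj$. The number $d_{k-1}(n')$ is even: this is automatic if $k\equiv 1$, and if $k\equiv 0$ it holds because $n'$ is even. Fix $t$ and take $j$ large. By \eqref{reduce} and the induction hypothesis for $k-1$, we have $X_{H_m(w_{t,j})}(u_1,\ldots,u_m)\neq 0$. Part 1 of Lemma \ref{lem:lift} gives \eqref{claim} for $n\equiv k-2t\pmod m$. As $t$ varies, this covers all residues when $m$ is odd, and all odd residues when $m$ is even.

\item The case $k\equiv 3\pmod 4$.

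We have $H_k(B^{(k-1)i}B^{k-2})=G_{n',k-2}$, where $n'=(k-1)(i+1)+k-2$ is odd. By the induction hypothesis for $k-2$, its function $X$ is nonzero in $k$ variables when $i$ is large. Apply part 2 of Lemma \ref{lem:lift}, with $k-1$ in place of $k$ and with $a=0$. It shows that the graph
\[
G^+_{L,k-1}=H_m(B^{L-1}AB^{2k-2})
\]
has a nonzero function $X$ in $m$ variables for all large multiples $L$ of $k$.

Choose $t$ with $2t\equiv 1\pmod k$. Then $L=(k-2)t+kj+1$ is a multiple of $k$. By \eqref{reduce}, the word $w=w_{t,j}Aw_{1,1}$ acts as $\pm U^{t+1}B^{L-1}AB^{2k-2}$. So $X_{H_m(w)}(u_1,\ldots,u_m)\neq 0$ for large $j$. The word $w$ has $(k-1)(t+1)+1$ letters $A$, and part 1 of Lemma \ref{lem:lift} gives \eqref{claim} for $n\equiv-2(t+1)\pmod m$. Since $k$ and $m$ are coprime, $t$ may have any residue modulo $m$. This covers all even residues.
\end{itemize}

Thus \eqref{claim} holds for every $k$, and the theorem follows. \qed

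\end{document}
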